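\documentclass{amsart}

\usepackage{amssymb,amsfonts,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\del}{\partial}
\newcommand{\ideal}[1]{{\langle#1\rangle}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}

\DeclareMathOperator{\hess}{hess}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[Small difference of Milnor and Tjurina number]{Isolated singularities with small difference of Milnor and Tjurina number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of K.~Saito, the Milnor number $\mu$ and the Tjurina number $\tau$ of an isolated hypersurface singularity agree exactly in the quasihomogeneous case.
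We show that a singularity of order $e\ge3$ in $n\ge2$ variables is semiquasihomogeneous as soon as $\mu-\tau<(n-1)(e-2)-1$.
This bound is optimal unless $(n,e)=(2,3)$.
We also determine, in every dimension, all singularities with $\mu-\tau=1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\calO=\CC\{x_1,\dots,x_n\}$ with maximal ideal $\mm$, and let $f\in\mm^2$ have an isolated critical point.
In terms of the Jacobian ideal $J_f=\ideal{\del_1f,\dots,\del_nf}$, its Milnor and Tjurina numbers are
\[
\mu=\dim_\CC\calO/J_f,\quad\tau=\dim_\CC\calO/(J_f+\ideal{f}).
\]
One calls $f$ semiquasihomogeneous if, for suitable coordinates and positive rational weights $w_1,\dots,w_n$,
\[
f=g+(\text{terms of weight}>1),
\]
where the principal part $g$ is weighted homogeneous of weight $1$ and has an isolated critical point.
If one can achieve $f=g$, then $f$ is quasihomogeneous.
The basic result on the difference $\mu-\tau$ was found by Zariski \cite{Zar66} for plane branches and by Saito \cite{Sai71} in general.

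\begin{thm}[Saito]\label{saito}
An isolated hypersurface singularity is quasihomogeneous if and only if $\mu=\tau$.
\end{thm}

This raises the problem of describing the singularities for which $\mu-\tau$ is positive but small.
For plane branches, Bayer and Hefez \cite{BH01} classified the cases $\mu-\tau=1,2$ and Watari \cite{Wat07} the case $\mu-\tau=3$.
Abreu and Hernandes \cite{AH21} bounded $\mu-\tau$ from below in terms of the semigroup of the branch.

In higher dimension, $\mu-\tau$ has been expressed by invariants of a resolution by Wahl \cite{Wah85} and by Looijenga and Steenbrink \cite{LS85}.
By Varchenko \cite{Var81}, it is at least the rank of the logarithm of the unipotent part of the monodromy.
Recent work has concentrated on upper bounds \cite{Liu18,Alm22,MZ26}.
To our knowledge, the classification problem has remained open in higher dimension even for $\mu-\tau=1$.

Our main result says that singularities with small $\mu-\tau$ are semiquasihomogeneous, and it gives the exact threshold.

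\begin{thm}\label{main}
Let $n\ge2$, $e\ge3$, and let $f\in\mm^e$ have an isolated critical point.
If $f$ is not semiquasihomogeneous, then
\[
\mu-\tau\ge(n-1)(e-2)-1.
\]
For each $(n,e)\ne(2,3)$, equality holds for some $f$ of order $e$ that is not semiquasihomogeneous.
\end{thm}

Adding the square of a new variable preserves $\mu$, $\tau$, and semiquasihomogeneity.
So the Splitting Lemma turns Theorem~\ref{main} into a statement without hypothesis on the order.

\begin{cor}
An isolated hypersurface singularity whose Hessian matrix at $0$ has corank greater than $\mu-\tau+2$ is semiquasihomogeneous.
In particular, its monodromy has finite order.
\end{cor}

A weighted version of the argument solves the classification problem for $\mu-\tau=1$.
We write $\hess(g)=\det(\del_i\del_jg)$.

\begin{thm}\label{one}
An isolated hypersurface singularity satisfies $\mu-\tau=1$ if and only if, up to contact equivalence and adding or removing squares of separate variables, it is defined by one of the following polynomials:
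\begin{enumerate}
\item[(a)] $g+\hess(g)$, where $g\in\mm^3$ has an isolated critical point and is weighted homogeneous of weight $1$ for weights with $\sum_i(1-2w_i)>1$;
\item[(b)] $T_{p,q,r}=xyz+x^p+y^q+z^r$, where $\frac1p+\frac1q+\frac1r<1$.
\end{enumerate}
\end{thm}

By \cite{Sai74}, the inequality in (a) excludes just the simple and the simple elliptic singularities.

\begin{exa}
Let $f=xyz+x^4+y^4+z^4+v^3$.
Its Milnor algebra is the tensor product of that of $T_{4,4,4}$ with $\CC[v]/\ideal{v^2}$, and the class of $f$ spans the socle of the first factor.
So $\mu-\tau=2$.
The monodromy of $f$ has infinite order, like that of $T_{4,4,4}$, and hence $f$ is not semiquasihomogeneous.
It attains the bound of Theorem~\ref{main} for $(n,e)=(4,3)$.
In corank at least $5$, every singularity with $\mu-\tau=2$ is semiquasihomogeneous.
\end{exa}

As in \cite{Sai71}, the weights come from the semisimple part of a vector field.
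For $\mu\ne\tau$, Euler's equation $f=Ef$ has no solution, but it can be solved up to a correction term given by a Bezoutian.
This term is studied in Section~\ref{bez}.
In Section~\ref{eul}, we read the corrected equation as the vanishing of a nonlinear vector field on a jet space and apply the Jordan decomposition there.
Theorems~\ref{main} and \ref{one} are deduced in Section~\ref{fin}.

\section{Bezoutians}\label{bez}

The properties in question depend only on a finite jet of $f$, so we take $\calO=\CC[[x]]$ from now on.
We fix $n\ge2$ and $e\ge3$ and set
\[
c:=(n-1)(e-2).
\]
The word \emph{order} refers to the $\mm$-adic filtration.
In addition, we give the $x_i$ positive integer \emph{degrees} $\omega_i$ with $\max_i\omega_i<2\min_i\omega_i$.
Let $F^k$ be the ideal generated by the monomials of degree at least $k$.
Vector fields are graded by $\deg\del_i=-\omega_i$.
We fix an integer $d$, set
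\[
\kappa:=(n-1)d-2|\omega|,\quad|\omega|:=\omega_1+\dots+\omega_n,
\]
and consider an ideal $I$.
Our standing assumption is
\begin{equation}\label{stand}
F^d\subseteq\mm^e,\quad F^\kappa+\mm^{c-1}\subseteq I\subseteq\mm.
\end{equation}
For Theorem~\ref{main}, only the case $\omega=(1,\dots,1)$, $d=e$, $\kappa=c-2$ is needed.

Set $A:=\calO/I$ and $R:=\calO\otimes_\CC A$.
We write $x_i$ for $x_i\otimes1$ and $y_i$ for $1\otimes x_i$, and we put $u_i:=x_i-y_i$.
Then $R=A[[u]]$.
The filtration $F$ extends to $R$ by $\deg y_i=\omega_i$, and a series $\sum_\beta a_\beta u^\beta$ lies in $F^kR$ if and only if $a_\beta\in F^{k-\ideal{\beta,\omega}}A$ for all $\beta$.
A linear form $\lambda\in A^*$ extends to an $\calO$-linear map $\lambda\colon R\to\calO$.
If $\nn$ denotes the maximal ideal of $R$, then \eqref{stand} gives
\begin{equation}\label{loss}
\lambda(F^kR)\subseteq F^{k-\kappa+1},\quad\lambda(\nn^k)\subseteq\mm^{k-c+2}.
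\end{equation}

For $h\in\calO$, let $a(h)$ be the matrix of divided differences
\[
a_{ip}(h):=\frac{\del_ih(x_1,\dots,x_p,y_{p+1},\dots,y_n)-\del_ih(x_1,\dots,x_{p-1},y_p,\dots,y_n)}{x_p-y_p},
\]
computed in $\CC[[x,y]]$ and then mapped to $R$.
Its determinant is the Bezoutian of the gradient $\nabla h$.
We define
\[
\Delta_\lambda(h):=\lambda(\det a(h))\in\calO.
\]
Using a separate argument for each row, we see that $\Delta_\lambda$ is the restriction of an $n$-linear map to the diagonal.
This map sends monomials $x^{\beta_1},\dots,x^{\beta_n}$ to a linear combination of monomials with exponents
\begin{equation}\label{expo}
\beta_1+\dots+\beta_n-(2,\dots,2)-\alpha,\quad\text{where }x^\alpha\notin I.
\end{equation}
If $x^{\beta_i}$ has degree $k_i$, then these monomials have degree at least
\begin{equation}\label{gain}
d+1+\sum_i(k_i-d).
\end{equation}
In particular, for $h,h'\in F^d$ and $k\ge d$,
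\begin{equation}\label{tri}
\Delta_\lambda(h)\in F^{d+1},\qquad h-h'\in F^k\ \Rightarrow\ \Delta_\lambda(h)-\Delta_\lambda(h')\in F^{k+1}.
\end{equation}
If $J_h\subseteq I$, then $\nabla h=a(h)u$ in $R^n$.
With $C_{ip}$ the cofactors of $a(h)$, Cramer's rule then reads
\begin{equation}\label{cramer}
u_p\det a(h)=\sum_iC_{ip}\del_ih.
\end{equation}

\begin{lem}\label{bound}
If $h\in\mm^e$ and $J_h\subseteq I$, then $\mm^{c-1}\Delta_\lambda(h)\subseteq\mm^cJ_h$.
The same holds for series $h$ with coefficients in $\CC[t]$.
\end{lem}

\begin{proof}
Let $\psi$ be a monomial of order $c-1$.
Since $\psi\in I$, we have $\psi(x)=\psi(x)-\psi(y)=\sum_p\psi_pu_p$ with $\psi_p\in\nn^{c-2}$.
By \eqref{cramer},
\[
\psi\Delta_\lambda(h)=\sum_{i,p}\lambda(\psi_pC_{ip})\del_ih.
\]
As $C_{ip}\in\nn^c$, the coefficients lie in $\mm^c$ by \eqref{loss}.
The argument is not affected by extending scalars to $\CC[t]$.
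\end{proof}

The next lemma is a variant of Teissier's criterion of equisingularity by integral dependence \cite{Tei73}.
We need it along the whole affine line, and without knowing beforehand that all members of the family have an isolated critical point.

\begin{lem}\label{const}
Let $P:=\CC[t][[x]]$, $H\in\mm^2P$, and $J_H:=\ideal{\del_1H,\dots,\del_nH}\subseteq P$.
Assume that $\mm^r\del_tH\subseteq\mm^{r+1}J_H$ for some $r\ge1$ and that $H(x,0)$ has finite Milnor number.
Then the Milnor number of $H(x,s)$ is independent of $s\in\CC$.
\end{lem}

\begin{proof}
Let $K:=\bigcup_k(J_H:\mm^k)$, so that $\del_tH\in K$.
We first show that $K=P$.

For each monomial $\psi$ of order $r$, choose $\eta\in\sum_i\mm^{r+1}P\del_i$ such that $D:=\psi\del_t-\eta$ annihilates $H$.
Then $D\del_iH=[D,\del_i]H\in P\del_tH+J_H$, and hence $D(J_H)\subseteq K$.
For $h\in K$ and $\phi\in\mm^k$ with $k$ large, it follows that $\phi Dh=D(\phi h)-hD\phi\in K$.
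So $D(K)\subseteq K$.
Let $K^*\subseteq\CC[t][x]$ be the ideal of $\mm$-adic initial forms of $K$.
As $D$ raises the order by at least $r$, the ideal $K^*$ is stable under the part $D^*$ of $D$ that raises the order by exactly $r$.
Note that $D^*t=\psi$.

Suppose that $K\ne P$.
Then $K$ contains no power of $\mm$, and by Nakayama's lemma neither does $K^*$.
So $K^*$ has a minimal prime $\pp$ that does not contain all $x_i$.
It is homogeneous in $x$, and it is stable under each $D^*$ by \cite{Sei67}.
If $\pp$ contained some $t-s$, it would contain all $\psi=D^*(t-s)$, which is impossible.
Thus, every homogeneous component of $\CC[t][x]/\pp$ is a nonzero torsion free $\CC[t]$-module.
It follows that the finite $\CC[t]$-module $P/(J_H+\mm^kP)$ has rank at least $k$ for all $k$.
But the dimension of its fiber at $t=0$ is bounded by the Milnor number of $H(x,0)$.
This contradiction proves that $K=P$.

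Hence $J_H$ contains a power of $\mm$, and $P/J_H$ is finite over $\CC[t]$.
For each $s$, the sequence $\del_1H,\dots,\del_nH,t-s$ is a system of parameters, and hence a regular sequence, in the localization of $P$ at $\ideal{x,t-s}$.
So $P/J_H$ is free over $\CC[t]$.
Its fibers are the Milnor algebras of the $H(x,s)$.
\end{proof}

For the rest of this section and in the next one, $f\in F^d$ has an isolated critical point and
\[
I=J_f:f,\quad\ell:=\dim_\CC A=\mu-\tau.
\]
We keep the assumption \eqref{stand}.

\begin{lem}\label{exist}
There are a linear form $\lambda\in A^*$ and a vector field $E$ such that
\begin{equation}\label{euler}
f=Ef+\Delta_\lambda(f).
\end{equation}
Any such $E$ vanishes at the origin.
\end{lem}

\begin{proof}
Let $Q:=\calO/J_f$.
By Scheja and Storch \cite[\S3]{SS75}, contraction with the image of the Bezoutian in $Q\otimes_\CC Q$ is an isomorphism of $Q$-modules $Q^*\to Q$.
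The preimage $\lambda$ of the class of $f$ is annihilated by $I$, so it belongs to $A^*$.
This yields \eqref{euler}.

If $E(0)\ne0$, choose coordinates in which $E=\del_1$.
Let $\nu$ be the vanishing order along a parametrized branch of the curve $\del_2f=\dots=\del_nf=0$.
Then $\nu(J_f)=\nu(\del_1f)<\infty$.
On the branch we have $df=\del_1f\,dx_1$, so that $\nu(f)>\nu(J_f)$.
By Lemma~\ref{bound}, also $\nu(f-Ef)>\nu(J_f)$.
Hence $\nu(\del_1f)>\nu(J_f)$, a contradiction.
\end{proof}

The correction term in \eqref{euler} depends on the coordinates, and we need to control this dependence.
We say that a change of coordinates from $x$ to $x'$ has level $j\ge1$ if $x_i'-x_i\in F^{\omega_i+j}$ for all $i$.
We say that it has level $0$ if it is linear and preserves degrees.
In both cases, $x$ and $x'$ define the same filtration $F$.

\begin{lem}\label{change}
After a change of coordinates of level $j\ge0$, equation \eqref{euler} holds in the new coordinates with a new $\lambda$ and with $E$ modified only by a vector field of degree at least $j+1$.
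\end{lem}

\begin{proof}
We mark objects formed in the new coordinates by a prime and write $a$ and $a'$ for the two matrices of divided differences of $f$.
There are invertible matrices $\Phi$ and $\Psi$ over $R$ with
\[
\nabla'f=\Phi\nabla f,\quad u=\Psi u',\quad(\Phi-1)_{ik}\in F^{\omega_k-\omega_i+j}R,\quad(\Psi-1)_{pq}\in F^{\omega_p-\omega_q+j}R.
\]
The ideal
\[
\calJ:=\sum_kF^{\kappa+\omega_k+j}R\cdot\del_kf
\]
is the same for both coordinate systems.
The matrix $b:=\Phi a\Psi$ satisfies $bu'=\nabla'f=a'u'$.
The $(i,p)$-entries of $a$, $a'$, and $b$ lie in $F^{d-\omega_i-\omega_p}R$, and they agree modulo $F^{d-\omega_i-\omega_p+j}R$.
For $a'$, this holds because the series expressing $f$ in $x$ and in $x'$ agree in degrees below $d+j$.

We claim that $\det a'\equiv\det b$ modulo $\calJ$.
To see this, replace the rows of $b$ by those of $a'$ one at a time.
Let $\iota$ be the Koszul differential on $\bigwedge^\bullet R^n$ defined by $u'$.
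It maps the $k$th row of each intermediate matrix to $\del'_kf$.
So the difference of the two $i$th rows is a cycle.
Since $R=A[[u']]$, this cycle is of the form $\iota(\beta)$ for a bivector $\beta$ with components $\beta_{pq}\in F^{d-\omega_i-\omega_p-\omega_q+j}R$.
Let $\Omega$ be the exterior product of the other $n-1$ rows, and let $\Omega_k$ be obtained from it by omitting the $k$th row.
As $\beta\wedge\Omega=0$, the determinant changes, up to sign, by
\[
\iota(\beta)\wedge\Omega=-\beta\wedge\iota(\Omega)=\sum_{k\ne i}\pm\del_k'f\cdot\beta\wedge\Omega_k.
\]
The coefficient $\beta\wedge\Omega_k$ has degree at least $\sum_{l\ne k}(d-\omega_l)-|\omega|+j=\kappa+\omega_k+j$.
This proves the claim.

Next, $\det b=v\det a$ for the unit $v=\det\Phi\det\Psi\in1+F^jR$.
Write $v=v_0+\sum_pv_pu_p$ with a unit $v_0\in A$ and $v_p\in F^{j-\omega_p}R$.
Since $C_{kp}\in F^{\kappa+\omega_k+\omega_p}R$, equation \eqref{cramer} gives $\det b\equiv v_0\det a$ modulo $\calJ$.
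For $\lambda':=\lambda(v_0^{-1}\,\cdot\,)$, we obtain
\[
\Delta'_{\lambda'}(f)-\Delta_\lambda(f)\in\lambda(\calJ).
\]
By \eqref{loss}, this difference equals $\xi f$ for a vector field $\xi$ of degree at least $j+1$.
Now replace $E$ by $E-\xi$.
\end{proof}

\section{Euler vector fields}\label{eul}

Fix a solution $(\lambda,E)$ of \eqref{euler}, and let $w_1,\dots,w_n$ be the eigenvalues of $E$ on $\mm/\mm^2$.
We call $\ideal{\alpha,w}$ the \emph{weight} of an exponent $\alpha$.
Consider the following conditions:
\begin{enumerate}
\item[(A)] $E$ has no terms of negative degree;
\item[(B)] for some $\rho\ge d$, we have $\Delta_\lambda(f)\in F^{\rho+1}$ and $\del_iF^{\rho+1}\subseteq I$ for all $i$.
\end{enumerate}
Our first step is to realize $w$ as the weights of a singularity with the same Milnor number as $f$.

\begin{prp}\label{model}
Assume {\rm(A)} and {\rm(B)}.
Then there are a series $g\in f+F^{\rho+1}$ with Milnor number $\mu$ and coordinates $z_1,\dots,z_n$ in which $g$ is a weighted homogeneous polynomial of weight $1$ for the weights $w$.
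The class of $z_i$ in $\mm/\mm^2$ is an eigenvector with eigenvalue $w_i$ of the semisimple part of $E$.
\end{prp}

\begin{proof}
Choose $N>\rho$ with $F^{N+1}\subseteq\mm^{\mu+2}$ and consider the affine space
\[
V:=(f+F^{\rho+1})/F^{N+1}.
\]
A series $h$ has Milnor number $\mu$ if and only if $\dim_\CC\calO/(J_h+\mm^{\mu+1})=\mu$.
So this condition defines a locally closed subset $M\subseteq V$, which contains $f$.
By (A), (B), \eqref{tri}, and \eqref{euler}, the formulas
\[
L(h):=h-Eh,\quad\Theta(h):=\Delta_\lambda(h)
\]
define polynomial vector fields on $V$.
Equation \eqref{euler} implies that $D:=L-\Theta$ vanishes at $f$.

The flow $h\mapsto\exp(t)\exp(-tE)h$ of $L$ preserves $M$, and so does the flow of $\Theta$.
Indeed, let $h\in f+F^{\rho+1}$ have Milnor number $\mu$.
By \eqref{tri}, the initial value problem
\[
\del_tH=\Delta_\lambda(H),\quad H(x,0)=h,
\]
can be solved degree by degree in $\CC[t][[x]]$.
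By (B), the solution agrees with $f$ up to degree $\rho$ and satisfies $J_H\subseteq I\CC[t][[x]]$.
Lemmas~\ref{bound} and \ref{const} show that its Milnor number is constant.

The coordinates on $V$ are the coefficients of the monomials of degree $k$, where $\rho<k\le N$.
Give such a coefficient the positive degree $k-d$, and filter $\CC[V]$ by the finite dimensional spaces of polynomials of bounded degree.
As derivations of $\CC[V]$, the field $L$ preserves this filtration by (A), and $\Theta$ strictly lowers it by \eqref{gain}.
Let $G$ be the linear algebraic group of all automorphisms of $V$ that preserve the filtration and the set $M$.
Those acting trivially on the associated graded algebra form a normal unipotent subgroup $U\subseteq G$.
We have shown that
\[
L\in\Lie G,\quad\Theta\in\Lie U.
\]

We now use the Jordan decomposition in $\Lie G$ (see \cite[4.4, 10.6, 11.8]{Bor91} for the facts needed).
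Since $D$ lies in the Lie algebra of the stabilizer of $f$, so does its semisimple part $D_s$.
Since $D\equiv L$ modulo $\Lie U$, also $D_s\equiv L_s$ modulo $\Lie U$.
Let $T\subseteq G$ be a torus with $L_s\in\Lie T$.
Then $D_s$ is a semisimple element of the Lie algebra of the connected solvable group $TU$.
It is therefore conjugate under $U$ to an element of $\Lie T$.
This element is congruent to $L_s$ modulo $\Lie U$ and hence equals $L_s$.
We conclude that $L_s$ vanishes at a point of the orbit $Uf\subseteq M$.

The vector field $L$ is the restriction to $V$ of the linear vector field $1-E$ on $\calO/F^{N+1}$.
So $L_s(h)=h-Sh$, where $S$ is the semisimple part of the endomorphism $E$ of $\calO/F^{N+1}$.
Like $E$, it is a derivation.
Choose coordinates $z_i$ whose classes are eigenvectors of $S$, with eigenvalues $w_i$.
A zero of $L_s$ in $M$ is then the class of a linear combination $g$ of monomials in $z$ of weight $1$.
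\end{proof}

It remains to find coordinates in which $f$ itself has only terms of weight at least $1$.
This requires two estimates.
Part (a) of the first one goes back to \cite[\S1]{Sai71}.
For $h\in\mm^e$, we denote by $\bar h$ its homogeneous part of order $e$, considered as a form on the tangent space.

\begin{lem}\label{weights}
Let $g\in\mm^e$ have an isolated critical point and be weighted homogeneous of weight $1$ for complex weights $w_i$ of the coordinates $z_i$.
Then
\begin{enumerate}
\item[(a)] the $w_i$ are rational and $0<w_i\le(1-\min_jw_j)/(e-1)$;
\item[(b)] $|w|:=w_1+\dots+w_n\le n/e$;
\item[(c)] if $w_i>1/e$, then $z_i$ vanishes on the critical locus of $\bar g$.
\end{enumerate}
\end{lem}

\begin{proof}
On a coordinate subspace of dimension $k$, at least $k$ partial derivatives of $g$ are not identically zero.
For $k=1$, this gives equations $m_iw_i+w_{j(i)}=1$ with integers $m_i\ge e-1\ge2$.
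So $w$ is the unique fixed point of a contracting affine map of $\CC^n$ that has rational coefficients and maps $[0,\frac12]^n$ into $(0,\frac12]^n$.
This proves (a).

Assume that $w_1\ge\dots\ge w_n$ and take the subspace spanned by the first $k$ axes.
Then $1-w_j\ge(e-1)w_k$ for at least $k$ indices $j$.
Hence $(e-1)w_k+w_{n+1-k}\le1$, and summing over $k$ yields (b).

Let $W$ be spanned by the axes with $w_i>1/e$.
Monomials of order at least $e$ on $W$ have weight greater than $1$.
So $\nabla g=\nabla\bar g$ on $W$, and the critical locus of $\bar g$ meets $W$ only in $0$.
This locus is a closed cone that is stable under $z_i\mapsto t^{w_i}z_i$ for $t>0$.
With any nonzero vector, it therefore contains its nonzero component of highest weight.
This proves (c).
\end{proof}

\begin{lem}\label{chain}
Assume that $0<w_i\le1/(e-1)$ for all $i$, and that $x_i$ vanishes on the critical locus of $\bar f$ whenever $w_i>1/e$.
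Then $\ideal{\alpha,w}<\ell/e$ for all $x^\alpha\notin I$.
\end{lem}

\begin{proof}
Write $x^\alpha=x_{i_1}\cdots x_{i_m}$ and let $\ell_p$ be the length of $A_p:=\calO/(I:x_{i_1}\cdots x_{i_p})$.
Then $\ell_0=\ell$ and $\ell_m\ge1$.
Since $A_p\cong x_{i_p}A_{p-1}$, we have
\[
\ell_{p-1}-\ell_p=\dim_\CC A_{p-1}/x_{i_p}A_{p-1}\ge1.
\]
As $1/(e-1)\le2/e$, the inequality $w_{i_p}\le(\ell_{p-1}-\ell_p)/e$ can fail only if $w_{i_p}>1/e$ and $\ell_{p-1}-\ell_p=1$.
It then fails by at most $1/(e(e-1))$.

For such an index $p$, there is an isomorphism $A_{p-1}\cong\CC[t]/\ideal{t^{\ell_{p-1}}}$ sending $x_{i_p}$ to $t$.
It sends $x$ to $tv+\cdots$ for a vector $v$ with $v_{i_p}=1$, so $v$ is not a critical point of $\bar f$.
On the other hand, the image $t^{e-1}\nabla\bar f(v)+\cdots$ of $\nabla f$ is zero.
Hence $2\le\ell_{p-1}\le e-1$, and there are at most $e-2$ such indices.
Summing over all $p$, we find
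\[
\ideal{\alpha,w}\le\frac{\ell-1}e+\frac{e-2}{e(e-1)}<\frac\ell e.\qedhere
\]
\end{proof}

\begin{prp}\label{sqh}
Assume {\rm(A)} and {\rm(B)}.
Assume further that $\ell=1$, or that $\omega=(1,\dots,1)$, $d=e$, and $\ell\le c-2$.
Then $f$ is semiquasihomogeneous.
\end{prp}

\begin{proof}
Let $g$ be as in Proposition~\ref{model}.
Lemma~\ref{weights} applies to $w$, and the formula of Milnor and Orlik \cite{MO70} for $g$ gives
\begin{equation}\label{mo}
\mu=\prod_i\Bigl(\frac1{w_i}-1\Bigr).
\end{equation}
Choose $N\ge d$ such that all monomials of degree greater than $N$ have weight at least $1$, however the $w_i$ are numbered.

We first bring $E$ into Poincar\'e--Dulac normal form while keeping \eqref{euler}.
Write $E=E_0+E_1+\cdots$ with $E_j$ of degree $j$.
Since $\max_i\omega_i<2\min_i\omega_i$, the vector field $E_0$ is linear, and its eigenvalues are the $w_i$.
After a coordinate change of level $0$ and a renumbering of the $w_i$, its semisimple part is $\sigma=\sum_iw_ix_i\del_i$.
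For $j\ge1$, we can write $E_j$ as the sum of a bracket $[E_0,\eta]$, with $\eta$ of degree $j$, and a vector field commuting with $\sigma$.
A coordinate change of level $j$ removes the bracket.
By Lemma~\ref{change}, restoring \eqref{euler} after each of these changes does not affect $E_0,\dots,E_j$.
So we may assume that \eqref{euler} holds and that $E_0,\dots,E_{N-d}$ commute with $\sigma$.
Condition (B) will not be used for the new $\lambda$.

We claim that, in these coordinates,
\begin{equation}\label{small}
\ideal{\alpha,w}\le\frac{c-2}e\le n-1-2|w|\quad\text{for all }x^\alpha\notin I.
\end{equation}
The second inequality is Lemma~\ref{weights}(b).
If $\ell=1$, then $\alpha=0$, and the first one holds because $c\ge2$ by \eqref{stand}.
In the other case, $\bar f=\bar g$ because $\rho\ge e$, and the action of $E$ on $\mm/\mm^2$ has not been changed.
So $x_i$ is, modulo $\mm^2$, a linear combination of those $z_k$ that have weight $w_i$.
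By Lemma~\ref{weights}, the hypotheses of Lemma~\ref{chain} are satisfied, and \eqref{small} follows from $\ell\le c-2$.

By \eqref{expo} and \eqref{small}, if $h$ has only terms of weight at least $1$, then so does $\Delta_\lambda(h)$.
Denote homogeneous components of degree $k$ by an index $k$.
Using \eqref{tri}, equation \eqref{euler} becomes
\[
(1-E_0)f_k=\sum_{j=1}^{k-d}E_jf_{k-j}+\Delta_\lambda(f_d+\dots+f_{k-1})_k.
\]
For $k\le N$, the operators $E_j$ in this equation preserve weights, and $1-E_0$ is invertible on each weight space of weight different from $1$.
By induction on $k$, all terms of $f_k$ have weight at least $1$.
By the choice of $N$, this holds for all terms of $f$.

For such a series $f$, the equality \eqref{mo} holds if and only if the part of weight $1$ has an isolated critical point.
This is the theorem of Furuya and Tomari \cite{FT04}, and it completes the proof.
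\end{proof}

\section{Milnor and Tjurina number}\label{fin}

Let $f\in\mm^e$ have an isolated critical point, and let $I=J_f:f$, $A=\calO/I$, and $\ell=\mu-\tau$ as before.
It remains to verify \eqref{stand} and the hypotheses of Proposition~\ref{sqh} in the cases of interest.

\begin{proof}[Proof of the inequality in Theorem~\ref{main}]
Assume that $\ell\le c-2$.
We have to show that $f$ is semiquasihomogeneous, and by Theorem~\ref{saito} we may assume that $\ell\ge1$.
Take $\omega=(1,\dots,1)$ and $d=e$, so that $\kappa=c-2$.
Let $r$ be minimal with $\mm^r\subseteq I$.
Then $r\le\ell\le c-2$, and \eqref{stand} holds.
Condition (A) follows from Lemma~\ref{exist}.
If $r\le e$, then (B) holds for $\rho=e$ by \eqref{tri}.
For $r>e$, we shall find coordinates in which
\begin{equation}\label{deep}
\Delta_\lambda(f)\in\mm^{r+1}\quad\text{for all }\lambda\in A^*.
\end{equation}
Then (B) holds for $\rho=r$, and Proposition~\ref{sqh} applies.
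The choice of coordinates is of a kind familiar from the theory of Artinian Gorenstein algebras \cite{Iar94}.

As a module, $A$ is isomorphic to an ideal of the Gorenstein algebra $\calO/J_f$.
So its socle has dimension $1$ and equals $\mm^{r-1}A$.
Let $s\ge1$ be minimal with $\dim_\CC\mm^sA/\mm^{s+1}A=1$.
Then $s\le r-1$, and summing the Hilbert function of $A$ gives
\begin{equation}\label{rs}
r+s-1\le\ell\le c-2.
\end{equation}
The $s$th powers of linear forms span $\mm^s/\mm^{s+1}$, so we may assume that $\mm^sA=x_1^sA$.
By induction, $\mm^kA=x_1^kA$ for all $k\ge s$.
Thus, $\mm^sA$ has the basis $x_1^s,\dots,x_1^{r-1}$.
For $i\ge2$, there is hence a polynomial $\phi_i$ with $\phi_i(0)=0$ and $x_1^{s-1}(x_i-\phi_i(x_1))\in I$.
Taking $x_i-\phi_i(x_1)$ as a new coordinate $x_i$, we achieve that
\[
x_1^{s-1}x_i\in I,\quad\mm^sx_i\subseteq I,\quad\text{for }i\ge2.
\]
This has two consequences.
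First, a monomial outside $I$ has order at most $s$ or is a power $x_1^k$ with $k\le r-1$.
Second, for $\psi\in I$ we have $x_1^{s-1}\psi(x_1,0,\dots,0)\in I$, so that $\psi(x_1,0,\dots,0)$ has order at least $r-s+1$.
This applies in particular to $\psi=\del_if$.

Now $\Delta_\lambda(f)$ is a linear combination of the coefficients of the $y^\alpha$ with $x^\alpha\notin I$ in the series $\det a(f)\in\CC[[x,y]]$.
If $y^\alpha$ has order at most $s$, its coefficient has order at least $n(e-2)-s\ge c+1-s$.
To compute the coefficient of $y_1^k$, set $y_2=\dots=y_n=0$.
The first column of $a(f)$ then has order at least $r-s$, and the other columns have order at least $e-2$.
For $k\le r-1$, the coefficient therefore has order at least $c+r-s-k\ge c+1-s$.
Since $c+1-s\ge r+2$ by \eqref{rs}, this proves \eqref{deep}.
\end{proof}

The following description of $\ell$ will be used twice.
Assume that $\del_2f,\dots,\del_nf$ define a curve with local ring $B$ on which $\del_1f$ is a nonzerodivisor.
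In the total ring of fractions of $B$, we then have
\begin{equation}\label{polar}
\ell=\dim_\CC(B+B\theta)/B,\quad\theta:=f/\del_1f.
\end{equation}

\begin{proof}[Proof that the bound in Theorem~\ref{main} is attained]
Assume that $c\ge2$.
Let $h=x_1^{e-2}h'+h''$, where $h'$ and $h''$ are general forms in $x_2,\dots,x_n$ of order $2$ and $e$.
By Bertini's theorem, the projective hypersurface $h=0$ has a single singular point, an ordinary double point at $(1:0:\dots:0)$.
We show that
\[
f=h+x_1^N,\quad N\gg0,
\]
has $\ell=c-1$ and is not semiquasihomogeneous.

The ring $B=\calO/\ideal{\del_2h,\dots,\del_nh}$ is the completion of a graded complete intersection of dimension $1$.
The quotient $B/x_1B$ is the Milnor algebra of $h''$, whose socle has order $c$.
So $x_1$ is a nonzerodivisor, and $B$ contains every element of $B[1/x_1]$ whose homogeneous terms have order at least $c$.
The $x_1$-axis is a reduced component of the curve defined by $B$.
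Let $\epsilon\in B[1/x_1]$ be the corresponding idempotent.
If $k$ is minimal with $x_1^k\epsilon\in B$, then $x_1^k\epsilon$ defines a nonzero element of the socle of $B/x_1B$.
Hence $x_1^k\epsilon\in B$ if and only if $k\ge c$.

The form $\del_1h$ vanishes on the $x_1$-axis and on no other component of the curve.
So $\del_1f=\del_1h+Nx_1^{N-1}$ is a nonzerodivisor on $B$, and $f$ has an isolated critical point.
Euler's relation $eh=x_1\del_1h$ in $B$ yields
\[
\theta=\frac{x_1}e+\Bigl(1-\frac Ne\Bigr)\frac{x_1^N}{\del_1f}\equiv\Bigl(\frac1N-\frac1e\Bigr)x_1\epsilon\mod B,
\]
because all terms of $(1-\epsilon)x_1^N/\del_1f$ have order at least $N-e+1\ge c$.
By \eqref{polar}, $\ell=c-1$.

Suppose that $f$ is semiquasihomogeneous with principal part $g$ for coordinates $z_i$ of weights $w_1\le\dots\le w_n$.
Restricting $J_f$ to the $x_1$-axis shows that $\mu\ge N-1$.
Since $\mu=\prod_i(1/w_i-1)\le w_1^{-n}$, the weight $w_1$ becomes arbitrarily small for large $N$.
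By Lemma~\ref{weights}(a), we have $w_i\le(1-w_1)/(e-1)$.
So the monomials $z_1^{e-1}z_i$ have weight less than $1$ and do not occur in $\bar f$.
The $z_1$-axis thus corresponds to the double point, and the coefficient of $z_1^{e-2}$ in $\bar f$ is a nondegenerate quadratic form in $z_2,\dots,z_n$.
For each $i\ge2$, there is hence a $j\ge2$ with
\[
w_i+w_j\ge1-(e-2)w_1.
\]
For $e\ge4$, this contradicts $w_i+w_j\le2/3$.
For $e=3$, it forces $w_i=(1-w_1)/2>1/3$ for all $i\ge2$, and then $g$ is divisible by $z_1$.
As $n\ge3$ in this case, the critical locus of $g$ contains the set $z_1=g/z_1=0$ of positive dimension.
This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
The numbers $\mu$ and $\tau$ are invariant under the operations in the statement.
It is well known that $T_{p,q,r}$ has $\mu=p+q+r-1$ and $\tau=p+q+r-2$.

Consider next a semiquasihomogeneous $f\in\mm^3$ with principal part $g$.
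The highest weight in $\calO/J_g$ is $s=\sum_i(1-2w_i)$, and the corresponding weight space is spanned by $\hess(g)$ \cite{Sai74}.
Choose a basis $b_1,\dots,b_\mu=\hess(g)$ of $\calO/J_g$ consisting of weighted homogeneous polynomials of weights $s_1,\dots,s_\mu=s$.
By Arnold's normal form \cite[\S12]{AGV85}, we may assume that
\[
f=g+\sum_{s_k>1}c_kb_k,\quad c_k\in\CC.
\]
Moreover, the $b_k$ form a basis of $\calO/J_f$, and $J_f$ contains all monomials of weight greater than $s$.
So $b_\mu$ spans the socle of $\calO/J_f$.
Applying the Euler vector field of $g$ gives
\[
f\equiv\sum_{s_k>1}(1-s_k)c_kb_k\mod J_f.
\]
The condition $\ell=1$ means that $f$ spans the socle.
It is therefore equivalent to $s>1$ and $f=g+c_\mu\hess(g)$ with $c_\mu\ne0$.
Passing to $t^{-1}f(t^{w_1}x_1,\dots,t^{w_n}x_n)$, we can make $c_\mu=1$.
This is case (a) of the theorem.

By the Splitting Lemma, it remains to show that any $f$ of order $e\ge3$ with $\ell=1$ is, up to contact equivalence, semiquasihomogeneous or of type $T_{p,q,r}$.
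Necessarily $n\ge2$.
For $c\ge3$, Theorem~\ref{main} applies.

Let $c=2$, so that $\bar f$ is a ternary cubic or a binary quartic.
If the projective hypersurface $\bar f=0$ is smooth, then $f$ is semiquasihomogeneous.
If it is singular with only ordinary double points, then $f$ is of type $T_{p,q,r}$ by Arnold's determinator \cite[\S\S15--16]{AGV85}.
In the remaining cases, $\bar f$ is linearly equivalent to one of the following forms, and we choose the degrees as indicated.
\[
\begin{array}{c|c|c|c|c}
n&\bar f&\omega&d&\kappa\\\hline
3&x_2^3+x_1x_3^2&(10,12,13)&36&2\\
3&x_2^2x_3+x_1x_3^2&(10,11,12)&34&2\\
3&x_2^3+x_3^3\ \text{ or }\ x_2^2x_3&(10,11,11)&33&2\\
3&x_3^3&(10,10,11)&33&4\\
2&x_1x_2^3&(10,11)&43&1\\
2&x_2^4&(10,11)&44&2
\end{array}
\]
In each row, $\bar f$ is homogeneous of degree $d$, and we have $\mm^{e+1}\subseteq F^{d+1}$ and $F^d\subseteq\mm^e$.
As $I=\mm$ and $\kappa\ge1$, assumption \eqref{stand} holds, and so does (B) for $\rho=d$.
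By Lemma~\ref{exist}, the terms of negative degree of $E$ are combinations of the $x_i\del_j$ with $\omega_i<\omega_j$.
If there were any, the component of lowest degree would annihilate $\bar f$, because $Ef\in F^d$.
But one checks in each row that the polynomials $x_i\del_j\bar f$ with $\omega_i<\omega_j$ are linearly independent.
So (A) holds, and $f$ is semiquasihomogeneous by Proposition~\ref{sqh}.

Finally, let $c=1$, that is, $(n,e)=(2,3)$.
Up to contact equivalence,
\[
f=y^3+a(x)y+b(x),\quad k:=\min\bigl(\tfrac12\ord a,\tfrac13\ord b\bigr)\ge1.
\]
For the weights $(\frac1{3k},\frac13)$, the part of weight $1$ is $y^3+a_0x^{2k}y+b_0x^{3k}$.
If it is reduced, then $f$ is semiquasihomogeneous.
Otherwise, $4a_0^3+27b_0^2=0$ with $a_0b_0\ne0$, and $k$ is an integer.
The curve $\del_yf=0$ then consists of two branches $y=\pm\phi(x)$ with $\ord\phi=k$, and its local ring is
\[
B=\{(\psi_1,\psi_2)\in\CC[[x]]^2\mid\psi_1\equiv\psi_2\bmod x^k\}.
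\]
The restrictions of $f$ to the two branches have orders $3k$ and $3k+i$ for some $i\ge1$.
The restrictions of $\del_xf$ are their derivatives.
Hence
\[
\theta=\Bigl(\frac x{3k}+\cdots,\ \frac x{3k+i}+\cdots\Bigr),
\]
and $\ell=k-1$ by \eqref{polar}.
So $k=2$, and the part of weight $1$ is equivalent to $y^3+x^2y^2$.
By \cite[\S\S15--16]{AGV85}, $f$ is of type $T_{2,3,r}$ for some $r\ge7$.
\end{proof}

\end{document}
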